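# Optimal Change-Point Localization with Unknown Quantum States in the Large and Moderate Deviations Regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of $T$ systems changes once, from an unknown state $\rho$ to an unknown state $\sigma$. We determine how short a confidence interval for the change-point can be if it must fail with probability at most $e^{-L}$ for every pair of states. The answer is a ball of radius $(1+o(1))L$ in Holevo information around the true location. In dimension $d$, one measurement attains this bound for all pure or mixed states and all change-points, with or without training copies, provided that $L\gg d^2\log^4T$. A strong converse holds in every dimension, and the power of $d$ cannot be lowered. We deduce the optimal confidence width in the large deviations regime and in the whole moderate deviations regime, for arbitrary states on a separable Hilbert space. For full-rank states in finite dimension we also find the Gaussian second-order term. The main obstacle is that the natural tests for the two ends of the interval do not commute. We remove it by regrouping the systems, with no loss in either exponent. In the classical case our formulas correct those of He, Zhang and Tan.

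**Index Terms.** Change-point detection, Training sequences, Quantum hypothesis testing, Holevo information, Strong converse, Second-order asymptotics

## I. Introduction and Motivation

In offline change-point detection (CPD), one examines a complete sequence and reports where its source changed. The source is usually unknown on both sides of the change, although labelled training samples may be available. He, Zhang and Tan [1] asked for the exact limits of this problem. Following Gutman [2] and Forney [3], they allow the estimator to declare an erasure, and they require a small undetected error probability for *every* pair of distributions. They then seek the smallest confidence width at which erasures are rare under the actual pair. They treat finite alphabets, and leave general alphabets and second-order terms open.

The same problem arises for a device that emits quantum states. The exact offline results known to us concern pure states [9]–[12]. Unknown states and mixed states were both raised as further problems in [10]. We know of no earlier characterization of the achievable accuracy when the states are both unknown and mixed.

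The quantum problem has a difficulty with no classical counterpart. A classical confidence interval is obtained by testing every candidate location on the same data, whereas quantum tests need not be jointly measurable. This can lower error exponents: one state may be harder to test against two alternatives together than against either one alone [26]. An interval must exclude locations on both sides at once, and when the states are unknown, the two tests need overlapping sets of systems. We prove that, for a single change-point, nothing is lost.

### A. Main Contributions

Firstly, we characterize the optimal confidence interval at finite length (Theorem 1). The estimator knows nothing about the states, yet it has the optimal constant at every instance. The guarantee is uniform, so it covers vanishing changes, singular states, growing dimension and change-points near the boundary.

Secondly, we obtain the optimal confidence width at undetected error probability $\exp(-\lambda n^{1-t})$ for every $t\in[0,1)$ and every pair of distinct states on a separable Hilbert space (Corollary 1). This includes the problem of [1], and shows that the widths stated in [1, Theorem 1] are not optimal.

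Finally, for full-rank states in finite dimension, we determine the best limiting distribution of the length of the interval (Theorem 2). It too is attained without knowledge of the states.

### B. Related Works

*a) Classical sources.* Likelihood-based confidence sets are discussed by Siegmund [5], and optimal localization rates for mean changes by Verzelen et al. [6]. Hore and Ramdas [7], [8] construct distribution-free confidence sets and bound the order of their size. In classification with training sequences, the generalized Jensen–Shannon divergence gives the optimal exponent [2], and the second-order term is known [4].

*b) Quantum sources.* Akimoto and Hayashi [9] considered unknown pure states and two candidate locations. Sentís et al. found the optimal identification probability for known pure states, without [10] and with [11] an inconclusive outcome. Llorens et al. [12] treated unknown pure states under a Haar prior. Channels and change intervals are studied in [13] and [14]. The online problem with known mixed states is solved in [15].

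*c) Quantum hypothesis testing.* The relative entropy is the Stein exponent [16], [17], and the second-order term was found in [18], [19]. Our converse uses the Nussbaum–Szkoła distributions [20], in the spirit of [18]. Our basic observable is a form of the spectrum measurement of Keyl and Werner [21]. Comparing a universal state with a product of universal states is Hayashi's idea [22], and the domination bound that we use is from [23]. See [24] for recent work on universal tests, and [25], [26] for the loss caused by composite alternatives.

## II. Problem Formulation

Write $[a:b]=\{a,\dots,b\}$ and $(a,b]=[a+1:b]$. Logarithms are natural, and $D(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$.

There are $T\ge3$ systems, called *sites*, each with a separable Hilbert space of dimension $d\le\infty$. Put $\Lambda=\log T$. If the change-point is $c$, the joint state is
$$\Psi=\rho_1\otimes\dots\otimes\rho_T=\rho^{\otimes c}\otimes\sigma^{\otimes(T-c)}.$$
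We know only that $c$ lies in a given set $\mathcal C\subset[0:T]$. Probabilities under $(\rho,\sigma,c)$ are denoted by $\mathbb P_c$. Classical distributions correspond to diagonal states.

Training data fit into this model. Place $N$ labelled copies of $\rho$ before a test sequence of length $n$, and $N$ labelled copies of $\sigma$ after it. Then
$$T=n+2N,\qquad \mathcal C=[N+1:N+n].\tag{1}$$

**Definition 1 (Valid Estimator).** An *interval estimator* is a measurement whose outcome is a nonempty integer interval $I\subset[0:T]$. It is *$L$-valid* if $\mathbb P_c\{c\notin I\}\le e^{-L}$ for all $c\in\mathcal C$ and all pairs of states.

**Definition 2 (Optimal Confidence Width, after [1]).** In the model (1), fix $\rho$, $\sigma$, $L$ and $\epsilon\in(0,1)$. Let $\Delta^*$ be the least integer $\Delta$ for which some measurement with outcome $\gamma\in\mathcal C\cup\{\mathrm e\}$ satisfies, for all $c\in\mathcal C$:

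- $\mathbb P_c\{\gamma\ne\mathrm e,\ |\gamma-c|>\Delta\}\le e^{-L}$ for all pairs of states;
- $\mathbb P_c\{\gamma=\mathrm e\}\le\epsilon$ for the given pair $(\rho,\sigma)$.

For $x,y\ge0$, define the mean state and the weighted Holevo information by
$$M(x,y)=\frac{x\rho+y\sigma}{x+y},\qquad \chi(x,y)=xD\big(\rho\|M(x,y)\big)+yD\big(\sigma\|M(x,y)\big),$$
with $\chi=0$ if $xy=0$. For commuting states, $\chi(x,1)$ is the generalized Jensen–Shannon divergence of [1]. The *Holevo ball* of radius $R$ around $c$ is
$$\mathcal B_c(R)=\{j\in[0:T]:J(j)\le R\},\qquad J(j)=\begin{cases}\chi(c-j,\,T-c),&j\le c,\\ \chi(c,\,j-c),&j\ge c.\end{cases}$$

**Lemma 1.** The function $\chi$ is continuous, concave, homogeneous of degree one, superadditive and nondecreasing in each argument. Moreover,
$$\chi(x+x',y+y')\le\chi(x,y)+\chi(x',y+y')+\chi(x,y'),\tag{2}$$
$$\max\{\chi(1,y),\chi(y,1)\}\le1+\log(1+y).\tag{3}$$
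As $y\to\infty$, $\chi(1,y)$ increases to $D(\rho\|\sigma)$. If $\rho\ne\sigma$, then $\chi$ is strictly increasing in each argument when the other is positive.

The proof is in Appendix A. In particular, $\mathcal B_c(R)$ is an interval containing $c$.

## III. Main Results

**Theorem 1.** There is an absolute constant $K$ such that the following hold for every $\eta\in(0,1)$.

**(a) Achievability.** Let $d<\infty$ and $L\ge K\eta^{-4}d^2\Lambda^4$. There is an estimator, depending only on $(T,d,L,\eta)$ and $L$-valid for $\mathcal C=[0:T]$, such that for all $\rho,\sigma,c$,
$$\mathbb P_c\big\{I\subset\mathcal B_c((1+\eta)L)\big\}\ge1-\eta .$$

**(b) Strong converse.** Let $d\le\infty$ and $L\ge K\eta^{-3}\Lambda$. For every $L$-valid estimator and all $\rho,\sigma,c$,
$$\mathbb P_c\big\{I\supset\mathcal C\cap\mathcal B_c((1-\eta)L)\big\}\ge1-\eta .$$

**(c) Dependence on the dimension.** Let $d$ be even, $\mathcal C=[0:T]$ and $\rho=\mathbb 1/d$. For every $L$-valid estimator and every $c$, there is a projection $\Pi$ of rank $d/2$ such that, for $\sigma=2\Pi/d$,
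$$\mathbb P_c\{I\ne[0:T]\}\le2\exp(KT^2/d^2-L/2).$$

**Corollary 1.** In the model (1), let $\rho\ne\sigma$, $d\le\infty$, $N=\lceil rn\rceil$ and $L=\lambda n^{1-t}$, where $r,\lambda>0$. For every $\epsilon\in(0,1)$, the following limits hold as $n\to\infty$. If $t=0$, then
$$\frac{\Delta^*}{n}\to\frac12\max_{\alpha\in[0,1]}\big(a(\alpha)+b(\alpha)\big),\tag{4}$$
where
$$a(\alpha)=\max\{x\in[0,\alpha]:\chi(x,1-\alpha+r)\le\lambda\},$$
$$b(\alpha)=\max\{y\in[0,1-\alpha]:\chi(\alpha+r,y)\le\lambda\}.$$
If $t\in(0,1)$, then, with $1/\infty=0$,
$$\frac{\Delta^*}{L}\to\frac12\left(\frac1{D(\rho\|\sigma)}+\frac1{D(\sigma\|\rho)}\right).\tag{5}$$
If $t\in(0,1)$, $d<\infty$ and both states are pure, then
$$\Delta^*\sim\frac{L}{(1-\operatorname{Tr}\rho\sigma)\,t\log n}.\tag{6}$$

For the second-order result, let $d<\infty$ and let $\rho\ne\sigma$ have full rank. Take $N=\lceil rn\rceil$ with $r\ge0$, $L=\lambda n^{1-t}$ with $t\in[0,1)$, and $c=N+\lfloor\alpha n\rfloor$ with $\alpha\in(0,1)$. If $t=0$, assume that $\chi(\alpha,1-\alpha+r)$ and $\chi(\alpha+r,1-\alpha)$ exceed $\lambda$, so that the ball stays inside $\mathcal C$. Define $a,b$ by $\chi(a,T-c)=\chi(c,b)=L$, and put
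$$M_-=M(a,T-c),\quad M_+=M(c,b),\quad D_-=D(\rho\|M_-),\quad D_+=D(\sigma\|M_+),$$
$$W_-=\sum_{i>c-a}(\log\rho_i-\log M_-)_i,\qquad W_+=\sum_{i\le c+b}(\log\rho_i-\log M_+)_i .$$
The outer subscript indicates the site on which an operator acts. Let $V_n$ be the variance of $W_-/D_-+W_+/D_+$ in the state $\Psi$.

**Theorem 2.** Under these assumptions, $V_n/L$ tends to a limit $\nu\in(0,\infty)$. Every sequence of $L$-valid estimators satisfies
$$\limsup_{n\to\infty}\mathbb P_c\big\{\operatorname{diam}I\le a+b+z\sqrt{V_n}\big\}\le\Phi(z)\qquad(z\in\mathbb R),\tag{7}$$
where $\Phi$ is the standard normal distribution function. There are $L$-valid estimators, depending only on $(T,d,L)$, for which the probability in (7) tends to $\Phi(z)$ for every $z$. If $t>0$, then
$$\nu=\frac{V(\rho\|\sigma)}{D(\rho\|\sigma)^3}+\frac{V(\sigma\|\rho)}{D(\sigma\|\rho)^3},$$
where $V(\rho\|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)^2-D(\rho\|\sigma)^2$.

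The proofs are in Section V. We add five comments.

First, consider how the estimator works. To report $[u+1:v-1]$, it must reject both "the sites in $(u,T]$ have one state" and "the sites in $(0,v]$ have one state". Each hypothesis is tested by comparing the empirical entropy of a set with the entropies of its parts. The two sets overlap in $(u,v]$, and the observables do not commute. However, the mean state of the overlap lies on the segment between the mean states of the two sets. We can therefore divide the overlap into two parts, one with each mean. A part that has the same mean as a set can be detached from that set at no cost in Holevo information. Once this is done on both sides, all observables commute (Lemma 4).

Second, the results apply to a classical alphabet of size $d$. There the estimator is deterministic, and $d^2$ in Theorem 1(a) can be replaced by $d$ (see after Lemma 3). The results disagree with [1, Theorem 1], which gives a width of order $n^{1-t/2}$ for $t\in(0,1/2)$. By (5), the order is $n^{1-t}$. For $t=0$ and small $\lambda$, the normalized width in [1] is at least of order $\sqrt\lambda$, whereas (4) is $O(\lambda)$. The statistic of [1] pools the test samples on each side of a candidate location, and so discards the evidence that a pooled segment is itself inhomogeneous. The converse in [1] constructs a separate type-based estimator for each hypothesized location, and then treats these estimators as if they had common decision regions. That step fails.

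Third, the absence of a quantum penalty is special to one change. By [26], there are states $\rho,\sigma_1,\sigma_2$ and a number $\lambda<\min_kD(\rho\|\sigma_k)$ with the following property: no test accepts $\rho^{\otimes n}$ with probability tending to one while accepting each $\sigma_k^{\otimes n}$ with probability at most $e^{-n\lambda}$. Consider $\sigma_1^{\otimes yn}\otimes\rho^{\otimes n}\otimes\sigma_2^{\otimes yn}$, and the two false segmentations that merge the middle block with a neighbour. For large $y$, each has Holevo information greater than $n\lambda$. Yet excluding both would give the forbidden test, since the outer blocks can be prepared by the tester.

Fourth, we can compare with known states. For full-rank states in finite dimension, (5) is also optimal when the states are known; to see this, use $\Psi'=\rho^{\otimes j}\otimes\sigma^{\otimes(T-j)}$ in Section V-C. For pure states, knowledge matters greatly. Testing alternate sites against the known $\rho$ and $\sigma$ gives a bounded width with no undetected error, whereas (6) grows polynomially.

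Finally, the pairs in Theorem 1(c) have $\chi(1,1)=\frac32\log\frac43$ for every $d$. With $c=T/2$ and $L=T/100$, the ball $\mathcal B_c(2L)$ has diameter below $T/10$. Nevertheless, if $1\ll L\ll d^2$, every valid estimator returns all of $[0:T]$ with high probability for some such pair. Hence $d^2$ in part (a) cannot be replaced by a smaller power of $d$.

## IV. Conclusion and Future Works

The Holevo ball is the optimal confidence interval for a change between unknown states, and a single measurement finds it. Three questions are not answered here.

1. Theorem 1 requires $L$ to be at least polylogarithmic in $T$. It does not give sharp constants at a fixed confidence level.
2. With several changes, the exponents that can be attained jointly may be smaller than the Holevo values. What are they?
3. Without the erasure option, what is the optimal width for mixed states?

## V. Proofs of the Main Results

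### A. Preliminaries for the Proofs

*a) Notation.* The letter $C$ denotes absolute constants. Put $\psi=\Psi^{1/2}$ and $\|X\|_\Psi=\|X\psi\|_2$, where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. For an observable $X$, this is the root mean square of its outcome. Logarithms of singular states are set to zero on the kernel.

If a set $S$ has $x$ sites in state $\rho$ and $y$ sites in state $\sigma$, we call $(x,y)$ its *count vector* and write
$$M_S=M(x,y),\qquad\chi(S)=\chi(x,y),\qquad W_S=\sum_{i\in S}(\log\rho_i-\log M_S)_i .$$
By (2) and (3), changing each count by at most one changes $\chi$ by at most $C\Lambda$.

*b) Log-likelihood ratios.* Let $\Psi=\sum p_x|e_x\rangle\langle e_x|$ and $\Psi'=\sum q_y|f_y\rangle\langle f_y|$, with all listed eigenvalues positive and $\operatorname{supp}\Psi\subset\operatorname{supp}\Psi'$. The Nussbaum–Szkoła variable $\xi$ equals $\log(p_x/q_y)$ with probability $p_x|\langle e_x|f_y\rangle|^2$. Its mean is $D(\Psi\|\Psi')$. For product states it is a sum of independent single-site variables.

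**Lemma 2.** For the pair $\bigotimes_{i\in S}\rho_i$ and $M_S^{\otimes S}$, in any dimension,
$$\mathbb E\xi=\chi(S),\qquad\operatorname{Var}\xi\le6\Lambda\chi(S)+3.$$
If $d<\infty$, then $\|W_S-\chi(S)\|_\Psi^2=\operatorname{Var}\xi$.

The proof is in Appendix B.

*c) Empirical entropy.* Let $d<\infty$ and $\beta=d^2\log(T+1)$. Let $\omega_S=\int\tau^{\otimes S}\,d\tau$, where $\tau$ is the marginal of a uniformly random pure state on $\mathbb C^d\otimes\mathbb C^d$. For a partition $\mathcal P$ of $S$, define
$$\hat H_S=-\log\omega_S,\qquad G(S;\mathcal P)=\hat H_S-\sum_{P\in\mathcal P}\hat H_P,\qquad Y_S=\hat H_S+\sum_{i\in S}(\log M_S)_i .$$
Quantities indexed by the empty set are zero. By definition,
$$G(S;\mathcal P)=W_S-\sum_PW_P+Y_S-\sum_PY_P.\tag{8}$$

**Lemma 3.**

(a) $\hat H_S$ and $\hat H_{S'}$ commute if $S$ and $S'$ are nested or disjoint.

(b) If all sites of $S$ have the same state, then $\mathbb E\,e^{G(S;\mathcal P)}\le e^\beta$.

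(c) In the state $\Psi$, $\mathbb P\{|Y_S|>\beta+x\}\le e^{-x}$ for all $x\ge0$.

(d) $\big\|G(S;\mathcal P)-\chi(S)+\sum_P\chi(P)\big\|_\Psi\le C\big(\sqrt{\Lambda\chi(S)}+|\mathcal P|\beta\big)$.

The proof is in Appendix C. For a classical alphabet, let $\tau$ be uniform on the probability simplex instead. All type classes then have equal mass under $\omega_S$, and the same proof works with $\beta=d\log(T+1)$.

*d) Regrouping.* The next lemma performs the two overlapping tests in one measurement.

**Lemma 4.** Let $E,A,B,F$ be disjoint sets of sites, and put
$$w_-=(|A|,\,|B|+|F|),\qquad w_+=(|E|+|A|,\,|B|).$$
There are *commuting* observables $Z_-,Z_+$ on these sites, independent of the states, with the following properties.

(a) If all sites of $A\cup B\cup F$ have the same state, then $\mathbb Ee^{Z_-}\le e^{2\beta}$. If all sites of $E\cup A\cup B$ have the same state, then $\mathbb Ee^{Z_+}\le e^{2\beta}$.

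(b) If the sites of $E\cup A$ have state $\rho$ and those of $B\cup F$ have state $\sigma$, then
$$\|Z_\pm-\chi(w_\pm)\|_\Psi\le C\big(\sqrt{\Lambda\chi(w_\pm)}+\beta\big).$$

*Proof.* There are $s_1,s_2\in[0,1]$ with
$$(|A|,|B|)=s_1w_++s_2w_-.\tag{9}$$
Indeed, let $\delta=|E||B|+|A||F|+|E||F|$. If $\delta>0$, take $s_1=|A||F|/\delta$ and $s_2=|E||B|/\delta$. Otherwise $E$ or $F$ is empty, and we take $(s_1,s_2)=(1,0)$ or $(0,1)$, respectively.

Split $A=A_1\cup A_2$ and $B=B_1\cup B_2$ so that $(|A_1|,|B_1|)$ is $s_1w_+$ rounded down. Put $S_k=A_k\cup B_k$, and define
$$Z_-=G(S_1\cup F;\{A_1,B_1,F\})+G(S_2;\{A_2,B_2\}),$$
$$Z_+=G(S_2\cup E;\{A_2,B_2,E\})+G(S_1;\{A_1,B_1\}).$$
Any two sets appearing here are nested or disjoint, so $Z_-$ and $Z_+$ commute. The two terms of each observable act on disjoint sites, so Lemma 3(b) gives (a).

In case (b), equation (9) shows that the count vectors of $S_2$ and $S_1\cup F$ are $s_2w_-$ and $(1-s_2)w_-$, up to one in each coordinate. By homogeneity,
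$$|\chi(S_1\cup F)+\chi(S_2)-\chi(w_-)|\le C\Lambda .$$
Each part of the two partitions has $\chi=0$, so Lemma 3(d) gives the bound for $Z_-$. For $Z_+$, the count vectors of $S_1$ and $S_2\cup E$ are $s_1w_+$ and $(1-s_1)w_+$ up to rounding, and the same argument applies. ∎

*e) Change of measure.* For $\Psi,\Psi'$ as in paragraph b), and a bounded function $h$, put
$$h(\mathcal K)X=\sum_{x,y}h\big(\log(p_x/q_y)\big)\,|f_y\rangle\langle f_y|X|e_x\rangle\langle e_x| .$$
For full-rank states in finite dimension, this is the functional calculus of the self-adjoint map $\mathcal KX=X\log\Psi-(\log\Psi')X$ on Hilbert–Schmidt space.

**Lemma 5.** Suppose that $e^{u/2}h(u)=\int\mu(s)e^{isu}\,ds$ with $\mu\in L^1$. For $0\le Q\le\mathbb 1$ and every bounded operator $X$,
$$\|Q^{1/2}h(\mathcal K)(X\psi)\|_2\le(\operatorname{Tr}\Psi'Q)^{1/2}\,\|\mu\|_1\|X\| .$$

*Proof.* If $u=\log(p_x/q_y)$, then $h(u)\sqrt{p_x}=\sqrt{q_y}\,e^{u/2}h(u)$. Hence
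$$h(\mathcal K)(X\psi)=\Psi'^{1/2}\int\mu(s)\,\Psi'^{-is}X\Psi^{is}\,ds,$$
with powers taken on the supports. The integral has operator norm at most $\|\mu\|_1\|X\|$. ∎

*f) Central limit theorem.* We need a version of the quantum central limit theorem [27].

**Lemma 6.** Fix $k$. For each $n$, let $\varphi=\bigotimes_i\varphi_i$ be a product of unit vectors. Let $B_l=\sum_ib_{li}$, $1\le l\le k$, be sums of self-adjoint single-site operators with $\langle\varphi_i,b_{li}\varphi_i\rangle=0$. Suppose that $\max_{l,i}\|b_{li}\|\to0$ and that the matrix $\langle B_l\varphi,B_{l'}\varphi\rangle$ converges to a *real* matrix $\Sigma$. Then
$$\langle\varphi,e^{iB_1}\cdots e^{iB_k}\varphi\rangle\to\exp\Big(-\tfrac12\sum_{l,l'}\Sigma_{ll'}\Big).$$

The proof is in Appendix D.

### B. Achievability Proof of Theorem 1

Put $\theta=\eta/100$ and $m=\lceil100\Lambda/\eta\rceil$. Divide the sites into residue classes modulo $m$. A few classes are used to search for the interval, and the others to certify it.

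*Queries.* A query consists of a set $S$ partitioned into at most $C\Lambda$ intervals. We take an unused class $\mathcal R$, measure $G$ for $S\cap\mathcal R$ with the induced partition, and multiply the outcome by $m$. Call the result $\tilde G$. Since the state is a product, earlier measurements do not affect an unused class.

In every query below, the $\rho$-sites and the $\sigma$-sites of $S$ each form at most two intervals. Restriction to $\mathcal R$ therefore divides the count vectors by $m$, up to a bounded error. By Lemma 3(d), $\tilde G$ has root mean square distance at most $C(\sqrt{m\Lambda\chi(S)}+m\Lambda\beta)$ from $\chi(S)-\sum_P\chi(P)$. By Chebyshev's inequality, except with conditional probability $\eta/(24\Lambda)$,
$$\Big|\tilde G-\chi(S)+\sum_P\chi(P)\Big|\le C\Big(\eta^{-1}\Lambda^{3/2}\sqrt{\chi(S)}+\eta^{-3/2}d^2\Lambda^{7/2}\Big)\le\theta\big(\chi(S)+L\big).\tag{10}$$
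The last step uses the arithmetic–geometric mean inequality and the hypothesis on $L$.

We make four bisection searches. A search on $[w_0:w_1]$ treats $w_0$ as a "no" and $w_1+1$ as a "yes". After at most $3\Lambda$ queries it returns a point $w$ with "no" at $w$ and "yes" at $w+1$. This does not require the answers to be monotone. With probability at least $1-\eta/2$, all queries satisfy (10). We assume this event except in the proof of validity.

*Step 1: Bracketing the change.* For $w\in[1:T]$, query $S=(0,w]$, cut at all points $2^i$ and $w-2^i$ ($i\ge0$) lying strictly between $0$ and $w$. Answer "yes" if $\tilde G>\theta L$. Let $c_+$ be the result of bisection on $[0:T]$.

If $w\le c$, then $\chi(S)=0$ and the answer is "no". Hence $c_+\ge c$.

If $w>c$, then $\chi(S)=J(w)$, and at most one part contains both kinds of sites. When $c\ge1$, there is a cut in $[c/2,c]$ and a cut in $[c,(c+w)/2]$. The count vector of that part is thus at most half that of $S$, and $\sum_P\chi(P)\le J(w)/2$. By (10), a "no" implies $(\frac12-\theta)J(w)\le2\theta L$. Therefore $J(c_+)\le5\theta L$.

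The mirror image of this search gives $c_-\le c$ with $J(c_-)\le5\theta L$. If the searches return $c_->c_+$, the estimator outputs $[0:T]$.

*Step 2: Proposing the endpoints.* For $w>c_+$, query the set with the two parts $(0,c_-]$ and $(c_+,w]$. Both parts have $\chi=0$, and their union has Holevo information
$$f(w)=\chi(c_-,\,w-c_+).$$
Answer "yes" if $\tilde G>(1+\eta/2)L$. Let $v_0$ be the result of bisection on $[c_+:T]$. By (10),
$$f(v_0)\le(1+0.53\eta)L,\qquad f(v_0+1)\ge(1+0.47\eta)L\ \text{ if }v_0<T.\tag{11}$$
By (2) and monotonicity,
$$J(v_0)\le f(v_0)+J(c_-)+J(c_+)\le(1+\eta)L.$$
The mirror image gives $u_0\le c_-$ with $J(u_0)\le(1+\eta)L$. Thus $[u_0:v_0]\subset\mathcal B_c((1+\eta)L)$.

*Step 3: Certification.* Put $u=\max\{u_0-1,0\}$ and $v=\min\{v_0+1,T\}$. Let $E,A,B,F$ consist of the sites of the unused classes in
$$(0,u],\qquad(u,c_-],\qquad(c_+,v],\qquad(v,T],$$
respectively. Measure $Z_\pm$ from Lemma 4. Output $[u_0:v_0]$ if both of the following hold, and output $[0:T]$ otherwise:

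- $u_0=0$ or $Z_-\ge L+2\beta$;
- $v_0=T$ or $Z_+\ge L+2\beta$.

*Validity.* Take any states and any change-point $c$, and condition on arbitrary outcomes of Steps 1 and 2. If $c<u_0$, all sites of $A\cup B\cup F$ have the same state. By Lemma 4(a) and Markov's inequality, $Z_-\ge L+2\beta$ has probability at most $e^{-L}$. The case $c>v_0$ is symmetric. In the remaining case $c$ is always covered.

*Success of the certification.* Suppose that $v_0<T$. At most $12\Lambda\le0.12\eta m$ classes have been used, so (11) gives
$$\chi(w_+)\ge(1-0.12\eta)f(v)-Cm\Lambda\ge(1+\eta/4)L .$$
Hence $\chi(w_+)-L-2\beta\ge\eta\chi(w_+)/10$. By Lemma 4(b),
$$\mathbb P\{Z_+<L+2\beta\}\le\frac{C(\Lambda\chi(w_+)+\beta^2)}{\eta^2\chi(w_+)^2}\le\frac\eta4$$
when $K$ is large. The same bound holds on the left. The total failure probability is at most $\eta$, which proves part (a). ∎

### C. Converse Proof of Theorem 1

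*Part (b).* Let $j\in\mathcal C$ satisfy $j\le c$ and $J(j)\le(1-\eta)L$. The case $j>c$ is symmetric. Put $S=(j,T]$ and $\Psi'=\rho^{\otimes j}\otimes M_S^{\otimes S}$. This state has change-point $j$, so the effect $Q$ of the event $\{j\notin I\}$ satisfies $\operatorname{Tr}\Psi'Q\le e^{-L}$.

Let $R=(1-\eta/2)L$ and $h(u)=\min\{1,e^{R-u}\}$. Then $e^{u/2}h(u)=e^{R/2}e^{-|u-R|/2}$. Since $e^{-|u|/2}$ is the characteristic function of a Cauchy law, Lemma 5 applies with $\|\mu\|_1=e^{R/2}$. It gives
$$\|Q^{1/2}h(\mathcal K)\psi\|_2\le e^{-\eta L/4}.$$
The first $j$ sites contribute nothing to $\xi$. By Lemma 2,
$$\|\psi-h(\mathcal K)\psi\|_2^2=\mathbb E(1-h(\xi))^2\le\mathbb P\{\xi>R\}\le\frac{4(6\Lambda L+3)}{\eta^2L^2}.$$
For large $K$, the triangle inequality yields $\mathbb P_c\{j\notin I\}=\|Q^{1/2}\psi\|_2^2\le\eta/2$. Apply this to the smallest and largest elements of $\mathcal C\cap\mathcal B_c((1-\eta)L)$. ∎

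*Part (c).* Let $Q$ be the effect of $\{I\ne[0:T]\}$. The maximally mixed state is consistent with both $c=0$ and $c=T$, so $d^{-T}\operatorname{Tr}Q\le2e^{-L}$. Fix $\sigma_0=2\Pi_0/d$ with $\Pi_0$ of rank $d/2$. Let $\Omega$ be the average of $\Psi$ over $\sigma=U\sigma_0U^\dagger$, with $U$ Haar distributed. By Cauchy–Schwarz,
$$(\operatorname{Tr}\Omega Q)^2\le\operatorname{Tr}\Omega^2\,\operatorname{Tr}Q\le2e^{-L}\,\mathbb E\,X^{T-c},\qquad X=d\operatorname{Tr}(\sigma_0U\sigma_0U^\dagger).$$
The function $X$ is nonnegative, has mean one, and is $6d^{-1/2}$-Lipschitz in Hilbert–Schmidt norm. The logarithmic Sobolev inequality on the unitary group [28] implies that $\mathbb Ee^{s(X-\mathbb EX)}\le e^{Cs^2\ell^2/d}$ for every $\ell$-Lipschitz function $X$. Therefore
$$\mathbb EX^{T-c}\le\mathbb Ee^{(T-c)(X-1)}\le e^{CT^2/d^2}.$$
Some $U$ gives a probability no larger than the average $\operatorname{Tr}\Omega Q$. ∎

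### D. Proof of Corollary 1

Take $\eta=1/\Lambda$, and let $w(R)=\max_{c\in\mathcal C}\operatorname{diam}(\mathcal C\cap\mathcal B_c(R))$.

An estimator as in Definition 2 gives an $L$-valid interval: take $[\gamma-\Delta:\gamma+\Delta]\cap[0:T]$, or $[0:T]$ after an erasure. Once $\eta<1-\epsilon$, Theorem 1(b) implies that $2\Delta^*\ge w((1-\eta)L)$.

For the upper bound, fix an orthonormal basis and let $\Pi_k$ project onto its first $k$ vectors. Apply to each site the channel
$$\Gamma_k(\tau)=\Pi_k\tau\Pi_k+\operatorname{Tr}[(\mathbb 1-\Pi_k)\tau]\,|k+1\rangle\langle k+1|,\qquad k=\lceil\Lambda\rceil .$$
If $d\le k$, use the identity channel. Let $\chi_k$ and $w_k$ refer to the resulting states. By data processing and lower semicontinuity, $\chi_k\uparrow\chi$. By Dini's theorem, the convergence is uniform on compact sets.

For large $n$, Theorem 1(a) applies in dimension at most $k+1$. Erase if $\operatorname{diam}(I\cap\mathcal C)>2\Delta$. Otherwise output a midpoint of $I\cap\mathcal C$, or any point if this set is empty. Once $\eta\le\epsilon$, we obtain
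$$w((1-\eta)L)\le2\Delta^*\le w_k((1+\eta)L)+1.\tag{12}$$

For $t=0$, divide (12) by $n$. Homogeneity, uniform convergence and strict monotonicity give (4).

For $t>0$, the lower bound in (5) follows by taking $c$ in the middle of $\mathcal C$ and using $\chi(x,y)\le\min\{xD(\rho\|\sigma),yD(\sigma\|\rho)\}$. For the upper bound, let $s>1/D(\rho\|\sigma)$, and choose fixed $k_0,y$ with $s\chi_{k_0}(1,y)>1$. Since $T-c\ge N\gg L$, for large $n$ and all $c\in\mathcal C$ we have
$$\chi_k(sL,T-c)\ge sL\,\chi_{k_0}(1,y)>(1+\eta)L.$$
The ball therefore extends at most $sL$ to the left. The right side is symmetric.

For pure states, $\chi(x,y)$ is $x+y$ times the entropy of $M(x,y)$. The two nonzero eigenvalues of this state have product $xy(1-\operatorname{Tr}\rho\sigma)/(x+y)^2$. Hence
$$\chi(x,y)\sim(1-\operatorname{Tr}\rho\sigma)\,x\log(y/x)\qquad\text{as }y/x\to\infty,$$
and (12) gives (6). ∎

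### E. Achievability Proof of Theorem 2

From now on, constants may depend on the states and the fixed parameters. We write $\tilde O(\cdot)$ for a bound, up to a power of $\Lambda$, that holds with probability tending to one.

*The variance.* The quantities $a/L$, $b/L$ and $D_\pm$ have positive limits, and $M_\pm$ converge. The terms of $W_-$ have norm $O(1)$ on the $\rho$-sites and $O(L/n)$ on the $\sigma$-sites. The symmetric statement holds for $W_+$. In particular, the squared norms of the single-site terms sum to $O(L)$.

If $t>0$, then $M_-\to\sigma$ and $M_+\to\rho$. The terms of norm $O(L/n)$ contribute $o(L)$ to $V_n$, which gives the stated $\nu$. If $t=0$, then $V_n/L$ converges because the proportions of the four kinds of sites do. The limit is positive, since each of the $\Theta(n)$ sites $i\le c-a$ contributes $V(\rho\|M_+)/D_+^2$, which is bounded away from zero.

*A pilot measurement.* Measure the first and last $\lceil L^{2/5}\rceil$ sites with a fixed informationally complete measurement. Linear inversion gives estimates $\hat\rho,\hat\sigma$ with error $\tilde O(L^{-1/5})$. If they are not distinct full-rank states, output $[0:T]$.

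Cut the other sites into consecutive blocks of length between $\Lambda^2$ and $3\Lambda^2$. A block can be labelled by estimating its state in the same way and choosing the nearer of $\hat\rho$ and $\hat\sigma$. By Hoeffding's inequality, when these two estimates are accurate, a homogeneous block is mislabelled with probability $e^{-\Omega(\Lambda^2)}$.

Treat the first block as $\rho$ and the last as $\sigma$. Bisection finds adjacent blocks labelled $\rho$ and $\sigma$; let $(c_-,c_+]$ be their union. With probability tending to one, $c_-\le c\le c_+$. Let $p$ and $q$ be the numbers of unmeasured sites in $(0,c_-]$ and $(c_+,T]$. Only $O(L^{2/5})$ sites have been lost.

*Three rounds.* Put $\pi=L^{-1/5}$ and $(\pi_1,\pi_2,\pi_3)=(\pi,1-2\pi,\pi)$. Round $i$ has targets $x_i\in[0,p]$ and $y_i\in[0,q]$, and uses $\lfloor\pi_ip\rfloor$ unmeasured sites of $(0,c_-]$. The $\lfloor\pi_ix_i\rfloor$ unmeasured sites nearest to $c_-$ form $A$. The rest of the quota is taken from the far left and forms $E$. Choose $B$ and $F$ symmetrically, using $y_i$ and $q$. Lemma 4 gives outcomes $Z_\pm^{(i)}$.

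Let $u+1$ be the leftmost site of any set $A$, and let $v$ be the rightmost site of any set $B$. If there is no such site, take $u=c_-$ or $v=c_+$. Output $[u:v]$ if both sums $\sum_iZ^{(i)}_\pm$ are at least $L+6\beta$. Otherwise output $[0:T]$.

This estimator is $L$-valid however the targets are chosen from earlier outcomes. Indeed, take any states, condition on the pilot, and suppose that the change-point is some $j<c_-$. Let $\mathbf 1_i$ indicate that $A\subset(j,T]$ in round $i$. It is determined before that round. Successive conditioning and Lemma 4(a) give
$$\mathbb E\prod_{i=1}^3\mathbf 1_ie^{Z_-^{(i)}}\le e^{6\beta}.$$
All three indicators equal one if $j<u$, so $j$ is excluded with probability at most $e^{-L}$. The case $j>c_+$ is symmetric, and points of $[c_-:c_+]$ are never excluded.

*The targets.* We describe the left side; the right side is its mirror image. Let $g(x)=\chi(x,q)$, and let $\hat g$ be the same function for $(\hat\rho,\hat\sigma)$. Since $g'(x)=D(\rho\|M(x,q))$, we have, uniformly on $[0,p]$,
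$$g'=\Theta(1),\qquad g''=O(1/n),\qquad \hat g'-g'=\tilde O(L^{-1/5}).$$
The solution of $g(x_*)=L$ satisfies $x_*=a+O(L^{2/5})$, and $D_*:=g'(x_*)=D_-+o(1)$. Since $L=O(n)$,
$$g(x)=L+D_*(x-x_*)+O\big((x-x_*)^2/L\big).\tag{13}$$
Write $Z_-^{(i)}=\pi_ig(x_i)+e_i^-$. If $x_i=O(L)$, Lemma 4(b) gives $e_i^-=\tilde O(\sqrt{\pi_iL})$.

Choose $x_1=\hat g^{-1}(L)$, put $\hat D=\hat g'(x_1)$, and set
$$x_2=x_1+\frac{L-Z_-^{(1)}/\pi}{\hat D},\qquad x_3=x_2+\frac{(1-\pi)L+L^{9/20}-Z_-^{(1)}-Z_-^{(2)}}{\pi\hat D}.$$
If a target is undefined or lies outside $[0,p]$, output $[0:T]$.

We have $x_1-x_*=\tilde O(L^{4/5})$ and $\hat D-D_*=\tilde O(L^{-1/5})$. By (13), $x_2-x_*=\tilde O(L^{3/5})$. The numerator in the definition of $x_3$ is then $\tilde O(L^{3/5})$, so $x_3-x_*=\tilde O(L^{4/5})$. In particular, all targets are admissible with probability tending to one. Applying (13) again,
$$Z_-^{(3)}=\pi L+\pi\hat D(x_3-x_2)+\tilde O(L^{2/5}).$$
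It follows that
$$\sum_iZ_-^{(i)}=L+L^{9/20}+\tilde O(L^{2/5}),\tag{14}$$
so the threshold is met with probability tending to one. On the other hand, (13) gives
$$\sum_iZ_-^{(i)}=L+D_*\Big(\sum_i\pi_ix_i-x_*\Big)+e_2^-+\tilde O(L^{2/5}).$$
Since $c-u=\sum_i\pi_ix_i+O(L^{2/5})$, comparison with (14) yields
$$c-u=a-e_2^-/D_*+\tilde O(L^{9/20}).\tag{15}$$
The symmetric formula holds for $v-c$, with an error term $e_2^+$.

*The limit law.* Condition on everything before round 2. It suffices to treat deterministic sizes with $|A|\sim a$, $|B|\sim b$, $|E\cup A|\sim c$ and $|B\cup F|\sim T-c$. Put $W'_-=W_{A\cup B\cup F}$ and $W'_+=W_{E\cup A\cup B}$.

For $S=S_2$ and $S=S_1\cup F$ in Lemma 4, the count vector is a multiple of $w_-$ up to rounding. Hence $|S|\,\|M_S-M(w_-)\|=O(1)$. The analogous statement holds for $w_+$. The logarithm is Lipschitz on the segment from $\rho$ to $\sigma$. By (8), $Z_\pm-W'_\pm$ is therefore a signed sum of seven operators $Y_S$ and an operator of norm $O(1)$.

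For real $\gamma_-,\gamma_+$, let
$$\mathsf A=L^{-1/2}\sum_\pm\gamma_\pm\big(Z_\pm-\chi(w_\pm)\big),\qquad\mathsf B=L^{-1/2}\sum_\pm\gamma_\pm\big(W'_\pm-\chi(w_\pm)\big).$$
The operator $\mathsf B$ is a sum of centred single-site observables $b_i$ with $\max_i\|b_i\|\to0$ and $\sum_i\|b_i\|^2=O(1)$. By the classical central limit theorem, it is asymptotically normal. Its limiting variance is that of $L^{-1/2}\sum_\pm\gamma_\pm W_\pm$.

Let $\Psi_s=e^{is\mathsf B}\Psi e^{-is\mathsf B}=\bigotimes_i\rho_{i,s}$. For bounded $s$,
$$\operatorname{Tr}\Psi_s^2\Psi^{-1}=\prod_i\Big(1+\operatorname{Tr}(\rho_{i,s}-\rho_i)^2\rho_i^{-1}\Big)=O(1).$$
For every projection $\Pi$, Cauchy–Schwarz gives
$$\operatorname{Tr}\Psi_s\Pi\le\|\Psi^{-1/2}\Psi_s\|_2\,\|\Pi\psi\|_2=O\big(\sqrt{\operatorname{Tr}\Psi\Pi}\big).$$
Lemma 3(c) now implies that $\|Y_S\|_{\Psi_s}=O(\Lambda)$. By Duhamel's formula,
$$\|(e^{i\mathsf A}-e^{i\mathsf B})\psi\|_2\le\sup_{0\le s\le1}\|\mathsf A-\mathsf B\|_{\Psi_s}=O(\Lambda/\sqrt L)\to0 .$$
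Thus $(e_2^-,e_2^+)/\sqrt L$ is asymptotically centred Gaussian, and $(e_2^-/D_-+e_2^+/D_+)/\sqrt L$ converges in law to $N(0,\nu)$. By (15) and its mirror image, so does $(v-u-a-b)/\sqrt L$. ∎

### F. Converse Proof of Theorem 2

We work in Hilbert–Schmidt space, where $\psi=\bigotimes_i\rho_i^{1/2}$ is a product vector and observables act by left multiplication. Put
$$X_\pm=-\frac{W_\pm-\operatorname{Tr}\Psi W_\pm}{D_\pm\sqrt L}.$$

*A joint limit law.* The imaginary part of $\langle X_-\psi,X_+\psi\rangle$ is a linear combination of the numbers $\operatorname{Tr}\rho_i[\log M_-,\log M_+]$. The linear functional $\tau\mapsto\operatorname{Tr}\tau[\log M_-,\log M_+]$ vanishes at $M_-$ and at $M_+$. If these states differ, it vanishes on the line through them, which contains $\rho$ and $\sigma$. If they coincide, it is identically zero.

The Gram matrix of $X_-\psi$ and $X_+\psi$ is therefore real. It converges for the same reasons as $V_n/L$. Let $\zeta=(\zeta_-,\zeta_+)$ be centred Gaussian with the limiting covariance, so that $\zeta_-+\zeta_+\sim N(0,\nu)$.

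For $\phi\in C_c^\infty(\mathbb R^2)$, write $\phi(x)=\int\hat\phi(s)e^{is\cdot x}ds$ and define the vector
$$[\phi]=\int\hat\phi(s)\,e^{i(s_-X_-+s_+X_+)}\psi\,ds .$$
Lemma 6 and dominated convergence give
$$\|\psi-[\phi]\|_2^2\to\mathbb E|1-\phi(\zeta)|^2.\tag{16}$$

*Short intervals.* Fix $w\in\mathbb R$. Let $Q$ be the effect of $\{\operatorname{diam}I\le a+b+w\sqrt L\}$. Let $x+y>w$, and let $\phi=\phi_-\otimes\phi_+$, where $\phi_-$ and $\phi_+$ are smooth with compact supports in $(x,\infty)$ and $(y,\infty)$. We claim that
$$\|Q^{1/2}[\phi]\|_2\to0.\tag{17}$$

Put $j_-=\lfloor c-a-x\sqrt L\rfloor$ and $j_+=\lceil c+b+y\sqrt L\rceil$. Both lie in $\mathcal C$ for large $n$. An interval counted by $Q$ misses at least one of them. Hence $Q\le Q_-+Q_+$, where $Q_\pm$ is the effect of $\{j_\pm\notin I\}$. By symmetry, it suffices to prove (17) for $Q_-$.

Take $\Psi'=\rho^{\otimes j_-}\otimes M_-^{\otimes(T-j_-)}$, so that $\operatorname{Tr}\Psi'Q_-\le e^{-L}$. Put
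$$\tilde X=x-\frac{\mathcal K-L}{D_-\sqrt L}.$$
We have $\mathcal K\psi=(\log\Psi-\log\Psi')\psi$. The observable $\log\Psi-\log\Psi'-W_-$ has mean $xD_-\sqrt L+O(1)$ and variance $O(\sqrt L)$, while $\operatorname{Tr}\Psi W_-=L+O(1)$. Therefore $\|\tilde X\psi-X_-\psi\|_2\to0$.

Up to a constant tending to zero, $\tilde X$ is a sum of centred single-site maps of norm $O(L^{-1/2})$. Lemma 6 thus shows that the inner product of the unit vectors
$$e^{is_-\tilde X}e^{is_+X_+}\psi\qquad\text{and}\qquad e^{i(s_-X_-+s_+X_+)}\psi$$
tends to one. Integrating against $\hat\phi$ gives
$$\big\|\phi_-(\tilde X)\big(\phi_+(X_+)\psi\big)-[\phi]\big\|_2\to0.\tag{18}$$

Now $\phi_-(\tilde X)=h(\mathcal K)$, where $h$ is smooth and compactly supported in $(-\infty,L-\kappa\sqrt L]$ for some $\kappa>0$. The function $h$ and its first two derivatives are bounded uniformly in $n$. So $e^{u/2}h(u)$ and its second derivative have $L^1$ norms $O(e^{(L-\kappa\sqrt L)/2})$. By Fourier inversion, the same bound holds for $\|\mu\|_1$ in Lemma 5. That lemma, with $X=\phi_+(X_+)$, yields
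$$\big\|Q_-^{1/2}\phi_-(\tilde X)\big(\phi_+(X_+)\psi\big)\big\|_2=O\big(e^{-\kappa\sqrt L/2}\big).$$
Together with (18), this proves (17).

*Conclusion.* By linearity, (17) holds for finite linear combinations $\phi$ of such products. By (16),
$$\limsup_n\operatorname{Tr}\Psi Q\le\mathbb E|1-\phi(\zeta)|^2.$$
These combinations approximate the indicator of the open half-plane $\{\zeta_-+\zeta_+>w\}$ in $L^2$ of the law of $\zeta$. Hence $\limsup_n\operatorname{Tr}\Psi Q\le\Phi(w/\sqrt\nu)$. Letting $w\downarrow z\sqrt\nu$ proves (7). ∎

## Appendix

### A. Proof of Lemma 1

The identity $xD(\rho\|\tau)+yD(\sigma\|\tau)=\chi(x,y)+(x+y)D(M(x,y)\|\tau)$ gives
$$\chi(x,y)=\min_\tau\{xD(\rho\|\tau)+yD(\sigma\|\tau)\}.$$
Homogeneity, monotonicity, concavity and superadditivity follow. A concave function vanishing at zero is subadditive. Applying this to each argument in turn gives (2).

Since $x\rho$ and $y\sigma$ are at most $(x+y)M(x,y)$,
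$$\chi(x,y)\le x\log\frac{x+y}x+y\log\frac{x+y}y.$$
This proves (3) and continuity at the axes. Concavity gives continuity elsewhere.

For $x'>x$, the minimum formula gives $\chi(x',y)\ge\chi(x,y)+(x'-x)D(\rho\|M(x',y))$, which proves strict monotonicity. Finally,
$$D(\rho\|M(1,y))\le\chi(1,y)\le D(\rho\|\sigma),$$
and lower semicontinuity gives the limit. ∎

### B. Proof of Lemma 2

Consider one site, with state $\rho$, say, and variable $\xi_i$. We have $\mathbb E\xi_i=D(\rho\|M_S)$ and $\mathbb Ee^{-\xi_i}\le1$. Since $\rho\le TM_S$, we also have $\mathbb Ee^{\xi_i}=\|M_S^{-1/2}\rho\|_2^2\le T$.

For $u\le4\Lambda$,
$$u^2\le(2+4\Lambda)(u+e^{-u}-1).$$
For $u\le0$ this follows from $e^{-u}\ge1-u+u^2/2$. For $u\ge0$ it follows from $e^{-u}\ge(2-u)/(2+u)$. For $u>4\Lambda$, we have $u^2\le16\Lambda^2T^{-4}e^u$. Hence
$$\mathbb E\xi_i^2\le6\Lambda D(\rho\|M_S)+16\Lambda^2T^{-3}.$$
Summing over at most $T$ independent sites gives the variance bound.

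For the last assertion, let $\psi$ and $\mathcal K$ refer to the sites of $S$. Then $W_S\psi=\mathcal K\psi$, and the spectral distribution of $\mathcal K$ in the vector $\psi$ is the law of $\xi$. ∎

### C. Proof of Lemma 3

The operator $\omega_S$ commutes with every $U^{\otimes S}$. By Schur–Weyl duality, it is a linear combination of permutations of $S$. It therefore commutes with every operator invariant under those permutations, including $\omega_{S'}$ for $S'\supset S$. This proves (a).

The average of $|\varphi\rangle\langle\varphi|^{\otimes S}$ over unit vectors $\varphi\in\mathbb C^{d^2}$ is the normalized projection onto the symmetric subspace. That subspace contains every $\varphi^{\otimes S}$ and has dimension at most $e^\beta$. Taking partial traces gives, as in [23],
$$\tau^{\otimes S}\le e^\beta\omega_S\quad\text{for every state }\tau.\tag{19}$$
In particular, $\omega_S$ is invertible. By (a), $e^{G(S;\mathcal P)}=\omega_S^{-1}\bigotimes_P\omega_P$. Thus
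$$\operatorname{Tr}\tau^{\otimes S}e^{G(S;\mathcal P)}\le e^\beta\operatorname{Tr}\bigotimes_P\omega_P=e^\beta,$$
which is (b).

For (c), expand $M_S^{\otimes S}$ as a mixture of products of $\rho$ and $\sigma$. The products with the same count vector as $S$ have total weight at least $1/(T+1)$, because that count is a mode of the binomial law. The spectral projections of $Y_S$ are permutation invariant. Their probabilities under $\Psi$ are therefore at most $T+1$ times their probabilities under $M_S^{\otimes S}$.

Choose a common eigenbasis of $M_S^{\otimes S}$, $\omega_S$ and $Y_S$. Let $m_x$ and $\omega_x$ be the eigenvalues of the first two operators. Where $m_x>0$, the eigenvalue of $Y_S$ is $\log(m_x/\omega_x)$, which is at most $\beta$ by (19). The vectors with $\log(m_x/\omega_x)<-s$ have total $m$-mass at most $e^{-s}$. Since $T+1\le e^\beta$, part (c) follows.

Part (c) gives $\|Y_S\|_\Psi\le C\beta$. The observables $W_P$ are independent, and $\sum_P\chi(P)\le\chi(S)$. Now (8), Lemma 2 and the triangle inequality give (d). ∎

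### D. Proof of Lemma 6

Let $\delta_i=\max_l\|b_{li}\varphi_i\|$ and $\varepsilon=\max_{l,i}\|b_{li}\|$. Then $\sum_i\delta_i^2=O(1)$. Expand the exponentials at site $i$. The linear terms vanish, and a monomial of degree $j\ge3$ has expectation at most $\delta_i^2\varepsilon^{j-2}$ in modulus. The factor from that site is therefore
$$1-\frac12\sum_l\|b_{li}\varphi_i\|^2-\sum_{l<l'}\langle b_{li}\varphi_i,b_{l'i}\varphi_i\rangle+O(\varepsilon\delta_i^2).$$
Take logarithms and sum over $i$. The limit is $-\frac12\sum_l\Sigma_{ll}-\sum_{l<l'}\Sigma_{ll'}$. Since $\Sigma$ is real and Hermitian, this equals $-\frac12\sum_{l,l'}\Sigma_{ll'}$. ∎
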